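# Theta Quotients and Zeros of Characters in N=2 Conformal Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roan wrote each twisted character of the N=2 minimal models as a single quotient of theta functions. We determine all Hermitian symmetric Kazama–Suzuki models with this property. They are the projective spaces at every level, and the level one models other than $Sp(n)/U(n)$, $n\ge3$. For these we give the quotient explicitly. In every other model, already the vacuum character is not a theta quotient. The obstruction comes from Heisenberg and modular invariance, which forbid a Ramond character to vanish along a real-linear section $z=a\tau+b$ unless $a$ and $b$ are integers.

## 1. Introduction

The characters of a rational N=2 superconformal field theory are functions of an elliptic and a modular variable, and they transform among themselves under a finite Heisenberg group and the modular group. For the minimal models, where $c<3$, they are infinite products [3, 13]. Roan [15] wrote each of them, in every twisted sector, as one quotient of theta functions with characteristics, and used this form to describe the two group actions. The minimal models are the case $G/K=\mathbb{CP}^1$ of the Kazama–Suzuki models [11], which are attached to an irreducible compact Hermitian symmetric space $G/K$ and a level $k\ge1$, and whose central charges are unbounded. In this paper we find exactly how far Roan's theorem extends in that family.

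The answer is Theorem 3. *All characters are theta quotients if and only if the vacuum character is one, and this happens if and only if $G/K=\mathbb{CP}^n$, or $k=1$ and $G/K$ is not $Sp(n)/U(n)$ with $n\ge3$.* The positive cases, which include $E_6$ and $E_7$, come with explicit formulas (Theorem 1). The negative statement allows theta functions with arbitrary real characteristics and moduli, and an arbitrary factor depending on $\tau$. It rests on a property of the zeros of every character of every Hermitian model (Theorem 2).

Earlier work gives the Kazama–Suzuki characters as infinite sums. See [4, 10] for general $G/K$, [12] for level one, and [14] for $\mathbb{CP}^n$. The transformation laws in Propositions 1 and 2 are those of Kawai [10]. Products are known for the elliptic genus of the $\mathbb{CP}^n$ models, which is a sum of characters [2].

The closest results on individual characters are the product formulas of Kac, Roan and Wakimoto [6], [9, Remark 6] for quantum reductions of boundary admissible modules. Creutzig, Kovalchuk, Linshaw, Song and Suh [1] recently identified the $\mathbb{CP}^n$ coset with the simple principal W-algebra of $sl_{n+1|n}$ at such a level. Theorem 1(ii) is therefore the formula one expects from [1, 9]. We prove it directly for all branching functions, by making the level-rank duality of [11] explicit. Theorem 1(i) follows from the known lattice sums by the Macdonald identity, a device familiar from [8], and Theorem 1(iii) concerns models with $c<3$. These arguments produce product formulas but cannot exclude them. To our knowledge Theorems 2 and 3, the main results of this paper, are new.

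Sect. 2 collects the facts on theta functions that we need. In Sect. 3 we define the characters and prove the theta quotient formulas. In Sect. 4 we use the elliptic and modular transformations to restrict the zeros, and then prove the classification. The appendix computes three coefficients of the vacuum character.

**Convention.** We write $e(x)=e^{2\pi ix}$, $y^a=e(az)$ and $q^a=e(a\tau)$, where $(z,\tau)\in\mathbb C\times\mathbb H$. The argument $\tau$ is often omitted, and $\eta$ is the Dedekind function. A *line* is a subset $\{z=a\tau+b\}$ of $\mathbb C\times\mathbb H$ with $a,b\in\mathbb R$. Distinct lines are disjoint. The characters of a coset model are its branching functions, with no resolution of identification fixed points.

## 2. Elliptic and Modular Properties of Theta Functions

Our basic function is

$$\psi(z,\tau)=q^{\frac1{12}}(y^{\frac12}-y^{-\frac12})\prod_{m\ge1}(1-yq^m)(1-y^{-1}q^m)=\frac1{\eta(\tau)}\sum_{\nu\in\frac12+\mathbb Z}(-1)^{\nu-\frac12}q^{\nu^2/2}y^\nu. \tag{1}$$

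It satisfies

$$\psi(z+1)=-\psi(z),\qquad \psi(z+\tau)=-q^{-1/2}y^{-1}\psi(z),\qquad \psi(\tfrac z\tau,-\tfrac1\tau)=-i\,e(\tfrac{z^2}{2\tau})\,\psi(z,\tau).$$

For $t\in\mathbb R$ and an integer $N\ge1$, put

$$\psi_{t,N}(z)=q^{t^2/2N}y^{-t/N}\,\psi(z-t\tau,N\tau).$$

The zeros of $\psi_{t,N}$ are simple and form the set $t\tau+\mathbb Z+N\tau\mathbb Z$. One has $\psi_{t+N,N}=-\psi_{t,N}$ and

$$\psi_{t,N}(z+1)=-e(-t/N)\,\psi_{t,N}(z),\qquad \psi_{t,N}(z+N\tau)=-q^{-N/2}y^{-1}\psi_{t,N}(z). \tag{2}$$

**Definition.** A *theta quotient* is a finite product

$$f(\tau)\,y^{b_0}\prod_{j\ge1}\psi(a_jz+b_j\tau+c_j,\ m_j\tau+n_j)^{e_j},$$

where $f\ne0$ is meromorphic on $\mathbb H$, all constants are real, $a_j\neq0$, $m_j>0$ and $e_j\in\mathbb Z$.

**Lemma 1.** Let $M,N$ be positive integers. Let $\phi\ne0$ be holomorphic on $\mathbb C\times\mathbb H$, with

$$\phi(z+1)=\zeta\phi(z),\qquad\phi(z+N\tau)=\zeta'q^{-MN/2}y^{-M}\phi(z),\qquad|\zeta|=|\zeta'|=1.$$

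For $t\in\mathbb Z$, let $d_t$ be the order of vanishing of $\phi$ along $z=t\tau$.

(a) We have $\sum_{t=0}^{N-1}d_t\le M$. If equality holds, then $\phi=C(\tau)\prod_{t=0}^{N-1}\psi_{t,N}(z)^{d_t}$.

(b) Equality holds if $\phi$ is a theta quotient which vanishes identically on no line with $(a,b)\notin\mathbb Z^2$.

*Proof.* For generic $\tau$, the argument principle shows that $\phi$ has $M$ zeros modulo $\mathbb Z+N\tau\mathbb Z$. This gives the inequality. In case of equality, $\phi/\prod\psi_{t,N}^{d_t}$ is entire in $z$, and its absolute value is doubly periodic by (2). So it does not depend on $z$.

For (b), take $\tau$ away from the zeros and poles of $f$. Each zero of a theta quotient then lies on a line along which the function vanishes, with the same multiplicity. By hypothesis these lines are integral, so the $d_t$ account for all $M$ zeros. $\Box$

Let $\mathfrak g$ be a simple Lie algebra of rank $r$. We denote its Cartan subalgebra by $\mathfrak h\cong\mathfrak h^*$, its roots by $\Delta\supset\Delta_+$, its Weyl group by $W$, its Weyl vector by $\rho$ and its dual Coxeter number by $h$. The highest root $\theta$ has $(\theta,\theta)=2$. The root, coroot, weight and coweight lattices are $Q,Q^\vee,P,P^\vee$. Recall that

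$$\sum_{\alpha\in\Delta_+}(\alpha,x)(\alpha,x')=h\,(x,x'). \tag{3}$$

The following facts are in [5, Chs. 12, 13]. Let $\Gamma=W\rho+hQ^\vee$, and put $\operatorname{sgn}(w\rho+h\beta)=\operatorname{sgn}w$. The Macdonald identity reads

$$A(x,\tau):=\eta^r\prod_{\alpha\in\Delta_+}\psi((\alpha,x))=\sum_{\gamma\in\Gamma}\operatorname{sgn}(\gamma)\,q^{|\gamma|^2/2h}e((\gamma,x)). \tag{4}$$

Fix a level $k\ge1$, and set

$$u=k+h,\qquad\Theta_\mu(x)=\sum_{\gamma\in\mu+uQ^\vee}q^{|\gamma|^2/2u}e((\gamma,x))\quad(\mu\in P/uQ^\vee).$$

The $\Theta_\mu$ form a basis of the theta functions of level $u$. Let $P_+^k$ be the set of dominant weights $\Lambda$ with $(\Lambda,\theta)\le k$. The normalized character $\chi_\Lambda$ of the integrable module $L(\Lambda)$ is given by

$$\chi_\Lambda A=\sum_{w\in W}\operatorname{sgn}(w)\,\Theta_{w(\Lambda+\rho)}. \tag{5}$$

With $I=|P/uQ^\vee|$, one has

$$\begin{aligned}
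\Theta_\mu(\tfrac x\tau,-\tfrac1\tau)&=(-i\tau)^{r/2}I^{-1/2}\,e\big(\tfrac{u(x,x)}{2\tau}\big)\sum_{\mu'}e\big(-\tfrac{(\mu,\mu')}u\big)\Theta_{\mu'}(x,\tau),\\
\chi_\Lambda(\tfrac x\tau,-\tfrac1\tau)&=e\big(\tfrac{k(x,x)}{2\tau}\big)\sum_{\Lambda'}S_{\Lambda\Lambda'}\,\chi_{\Lambda'}(x,\tau),\\
S_{\Lambda\Lambda'}&=i^{|\Delta_+|}I^{-1/2}\sum_{w\in W}\operatorname{sgn}(w)\,e\big(-\tfrac{(w(\Lambda+\rho),\Lambda'+\rho)}u\big),\qquad S_{\Lambda0}>0.
\end{aligned} \tag{6}$$

**Lemma 2.** For real $\xi\in\mathfrak h$ and any $v\in\mathfrak h$, we have, with $N=h+1$,

$$\sum_{\gamma\in\Gamma}\operatorname{sgn}(\gamma)\,q^{\frac{|\gamma|^2}{2h}+\frac{|\gamma-\xi|^2}2}e((\gamma,v))=q^{\frac{|\xi|^2}{2N}}\,e\big(\tfrac{h(\xi,v)}N\big)\,\eta(N\tau)^r\prod_{\alpha\in\Delta_+}\psi_{(\xi,\alpha),N}((\alpha,v)).$$

*Proof.* By the sum in (4), the left side is $q^{|\xi|^2/2}A(v-\tau\xi,N\tau)$. Now use the product in (4), together with (3). $\Box$

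Let $\mathcal A=\{x:(\alpha,x)\ge0\text{ for }\alpha\in\Delta_+,\ (\theta,x)\le1\}$ be the closed fundamental alcove of $W\ltimes Q^\vee$. The point $o=\rho/h$ lies in its interior.

**Lemma 3.** Let $p\in\mathcal A$.

(a) If $|o+\xi-p|=|o-p|$ for some nonzero $\xi\in P^\vee$, then $p\in P^\vee$.

(b) If $p\in P^\vee$, then $\rho-hp=w_p\rho$ for some $w_p\in W$.

*Proof.* For $\xi\in P^\vee$, the product in (4) gives $A(x+\tau\xi)=\pm q^{-h|\xi|^2/2}e(-h(\xi,x))A(x)$. Hence $\Gamma+h\xi=\Gamma$. Thus $o+\xi$ belongs to the orbit $\Gamma/h$ of $o$, and its alcove is $\mathcal A+\xi$.

The points of this orbit nearest to $p$ are exactly those whose closed alcove contains $p$. Indeed, any other point is brought closer by the reflection in a separating wall, and the stabilizer of $p$ is transitive on the alcoves containing $p$.

In (a), it follows that both $p$ and $p-\xi$ lie in $\mathcal A$. Some simple root takes a nonzero integer value on $\xi$, so it takes the value $1$ on one of these two points. Since $(\theta,\cdot)\le1$ on $\mathcal A$, all other simple roots vanish at that point. So the point lies in $P^\vee$, and so does $p$.

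In (b), the alcove $\mathcal A-p$ contains $0$. It therefore equals $w_p\mathcal A$ for some $w_p\in W$, and $o-p=w_po$. $\Box$

## 3. N=2 Superconformal Coset Models

An irreducible Hermitian symmetric space $G/K$ corresponds to a fundamental coweight $\omega$ with $(\theta,\omega)=1$. Put

$$\Delta_j=\{\alpha\in\Delta:(\alpha,\omega)=j\},\qquad D=|\Delta_1|.$$

Then $K$ has root system $\Delta_0$. We write $W_0$ for its Weyl group and $\rho_0$ for its Weyl vector. By (3),

$$\rho=\rho_0+\tfrac h2\omega,\qquad D=h|\omega|^2=2(\rho,\omega).$$

The Kazama–Suzuki model of level $k$ is the commutant of the $K$-currents in the tensor product of $L(0)$ with $D$ complex fermions indexed by $\Delta_1$. It contains the N=2 algebra with

$$\mathbf c:=\frac c3=\frac{kD}u.$$

Its $U(1)$-current $J$ is the fermion number current minus $h/u$ times the total $K$-current of $\omega$ [11].

For $\Lambda\in P^k_+$ and $\mu\in P$, define $F_{\Lambda,\mu}$ by the Fourier expansion

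$$\chi_\Lambda(x)A(x+v)=\sum_{\mu\in P}F_{\Lambda,\mu}(v)\,q^{|\mu|^2/2u}\,e\big((\mu,x+\tfrac huv)\big), \tag{7}$$

and put $R_{\Lambda,\mu}(z,\tau)=F_{\Lambda,\mu}(z\omega,\tau)$.

The supercharacter of the Ramond fermions is $\prod_{\alpha\in\Delta_1}\psi((\alpha,x)+z)$. So for $v=z\omega$, (7) is the branching relation of the coset, multiplied by the affine Weyl denominator of $K$ (cf. [10], where $v$ has the opposite sign). Thus $R_{\Lambda,\mu}$ is the supertrace of $q^{L_0-c/24}y^{J_0}$ on the Ramond multiplicity space of $K$-highest weight $\mu-\rho_0$, when that weight is integrable. For other $\mu$ it is zero, or such a character up to sign. The vacuum sector is $R_{\rm vac}=R_{0,\rho}$.

As in [15], the twisted characters are

$${\rm Ch}^{(a,b)}(z)=e(\mathbf cab)\,q^{\mathbf ca^2/2}y^{\mathbf ca}\,{\rm NS}(z+a\tau+b),$$

where ${\rm NS}$ is the Neveu–Schwarz character. The function $R$ is ${\rm Ch}^{(1/2,1/2)}$ up to a constant phase. Hence, again up to a constant phase,

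$${\rm Ch}^{(\frac12+a,\frac12+b)}_{\Lambda,\mu}(z)=q^{\mathbf ca^2/2}y^{\mathbf ca}R_{\Lambda,\mu}(z+a\tau+b). \tag{8}$$

In particular, the property of being a theta quotient does not depend on the sector.

**Proposition 1** (cf. [10]). The function $F_{\Lambda,\mu}$ depends only on $\mu$ modulo $uQ^\vee$, and vanishes unless $\mu\in\Lambda+\rho+Q$. It satisfies $F_{\Lambda,w\mu}(wv)=\operatorname{sgn}(w)F_{\Lambda,\mu}(v)$ for $w\in W$. Moreover,

$$R_{\Lambda,\mu}(0)=\begin{cases}\operatorname{sgn}w&\text{if }\mu\in w(\Lambda+\rho)+uQ^\vee,\ w\in W,\\0&\text{otherwise,}\end{cases} \tag{9}$$

$$\begin{aligned}R_{\Lambda,\mu}(z+1)&=(-1)^De\big(-\tfrac{h(\mu,\omega)}u\big)R_{\Lambda,\mu}(z),\\ R_{\Lambda,\mu}(z+\tau)&=(-1)^Dq^{-\mathbf c/2}y^{-\mathbf c}R_{\Lambda,\mu+h\omega}(z).\end{aligned} \tag{10}$$

*Proof.* As a function of $x+hv/u$, the left side of (7) is a theta function of level $k+h$. This gives the periodicity in $\mu$, and

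$$\chi_\Lambda(x)A(x+v)=\sum_{\mu\in P/uQ^\vee}F_{\Lambda,\mu}(v)\,\Theta_\mu(x+\tfrac huv). \tag{11}$$

The exponents of $\chi_\Lambda$ lie in $\Lambda+Q$ and those of $A$ lie in $\rho+Q$. The first function is $W$-invariant and the second is anti-invariant. This proves the next two assertions. Formula (9) is (5). Finally, (10) follows by inserting in (7) the relations

$$A(x+\omega)=(-1)^DA(x),\qquad A(x+\tau\omega)=(-1)^Dq^{-D/2}e(-h(\omega,x))A(x).\qquad\Box$$

The relations (10) are the action of the finite Heisenberg group. Fix $N\ge1$ with $Nh\omega\in uQ^\vee$. Then every nonzero $R_{\Lambda,\mu}$ satisfies the hypotheses of Lemma 1 with $M=N\mathbf c$. We write $d_t$ for its order along $z=t\tau$.

**Lemma 4.** If $(\mu,\alpha)\in u\mathbb Z$ for some $\alpha\in\Delta_0$, then $R_{\Lambda,\mu}=0$. In general,

$$d_t\ge\#\{\alpha\in\Delta_1:(\mu,\alpha)-kt\in u\mathbb Z\}.$$

*Proof.* If $(\mu,\alpha)\in u\mathbb Z$, then $s_\alpha\mu\in\mu+uQ^\vee$. By Proposition 1, $F_{\Lambda,\mu}$ then vanishes on the hyperplane $(\alpha,v)=0$. So $F_{\Lambda,\mu}$ is divisible by the product of the forms $(\alpha,v)$ over all such positive $\alpha$. Putting $v=z\omega$ gives the first assertion, and the second for $t=0$. For general $t$, use (10) and $h\equiv-k\pmod u$. $\Box$

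We call $(\Lambda,\mu)$ a *label* if $\mu\in\Lambda+\rho+Q$ and $(\mu,\alpha)\notin u\mathbb Z$ for all $\alpha\in\Delta_0$. Only labels give nonzero characters.

**Theorem 1.** Let $(\Lambda,\mu)$ be a label.

(i) If $\mathfrak g$ is simply laced and $k=1$, then

$$R_{\Lambda,\mu}(z)=\Big(\frac{\eta(u\tau)}{\eta(\tau)}\Big)^r\prod_{\alpha\in\Delta_0\cap\Delta_+}\psi_{(\mu,\alpha),u}(0)\prod_{\alpha\in\Delta_1}\psi_{(\mu,\alpha),u}(z).$$

(ii) Let $G/K=\mathbb{CP}^n$ and $k\ge1$, so that $u=n+k+1$. Write $\Lambda+\rho=\lambda=(\lambda_0,\dots,\lambda_n)$ and $\mu=(\mu_0,\dots,\mu_n)$, with coordinate sums zero and $(\mu,\omega)=\mu_0$. Choose $\sigma_1,\dots,\sigma_k$ which, together with the $\lambda_i$, represent all classes of $\lambda_0+\mathbb Z$ modulo $u$. Then

$$R_{\Lambda,\mu}(z)=\pm\Big(\frac{\eta(u\tau)}{\eta(\tau)}\Big)^{n+k-1}\prod_{1\le i<j\le n}\psi_{\mu_i-\mu_j,u}(0)\prod_{1\le i<j\le k}\psi_{\sigma_i-\sigma_j,u}(0)\prod_{i=1}^n\prod_{j=1}^k\psi_{\mu_i-\sigma_j,u}(z).$$

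The sign is given in the proof.

(iii) If $\mathfrak g$ is of type $B_n$, $n\ge2$, and $k=1$, then

$$R_{\Lambda,\mu}(z)=C(\tau)\prod_{t=0}^{2u-1}\psi_{t,2u}(z)^{d_t}.$$

Here $d_t=\#\{\alpha\in\Delta_1:(\mu,\alpha)\equiv t \bmod u\}$ if $\Lambda$ is the spinor weight, and $d_t=1-|R_{\Lambda,\mu+th\omega}(0)|$ otherwise. There is a $t_0$ with $R_{\Lambda,\mu+t_0h\omega}(0)=\pm1$, and $C(\tau)$ is determined by (9) and (10) at $z=t_0\tau$.

*Proof.* (i) Here $\chi_\Lambda=\eta^{-r}\sum_{\nu\in\Lambda+Q}q^{|\nu|^2/2}e((\nu,x))$ [5, Ch. 12]. The coefficient of $e((\mu,x))$ in $\chi_\Lambda(x)A(x+v)$ is therefore $\eta^{-r}$ times the left side of Lemma 2, with $\xi=\mu$. Compare with (7).

(ii) Let $A^{[m]}$ and $\Gamma^{[m]}$ be the objects in (4) for $sl_m$, with $A^{[m]}$ viewed as a function on $\mathbb C^m$. The set $\Gamma^{[m]}$ consists of the vectors of sum zero whose coordinates have integral differences and are distinct modulo $m$. Put

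$$\ell=n+k=u-1,\qquad s=(\sigma_1+\dots+\sigma_k)/u.$$

Subtracting $s$ from a vector will mean subtracting it from each coordinate. Then $\gamma^0=(\lambda-s,\sigma-s)$ lies in $\Gamma^{[u]}$.

Take $x=(x_0,\dots,x_n)$ and $x'\in\mathbb C^k$. In $\mathbb C^\ell$, let $X=(x_1,\dots,x_n,x')$ and $Z=(z,\dots,z,0,\dots,0)$, with $n$ entries $z$. Consider the entire function

$$\Phi=A^{[u]}(x,x')\prod_{i=1}^n\frac{\psi(x_0-x_i+z)}{\psi(x_0-x_i)}=\eta\,A^{[\ell]}(X)\prod_{i=1}^\ell\psi(x_0-X_i+Z_i).$$

Write $(\mu-s,\sigma-s)=(a,\xi)$, so that $a=\mu_0-s$, $\xi\in\mathbb R^\ell$ and $\sum\xi_i=-a$. We compute the coefficient $\Phi_0$ of $e(ax_0+\xi\cdot X)$ from each of the two expressions.

The elements of $\Gamma^{[u]}$ ending in $\sigma-s$ are the vectors $(w\lambda+u\beta-s,\sigma-s)$ with $w\in W$ and $\beta\in Q^\vee$. Their sign is $\operatorname{sgn}(w)\operatorname{sgn}(\gamma^0)$. By (5), the coefficient of $e((\sigma-s)\cdot x')$ in $A^{[u]}$ is

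$$\operatorname{sgn}(\gamma^0)\,q^{((n+1)s^2+|\sigma-s|^2)/2u}\,e\big(-s\textstyle\sum_ix_i\big)\,\chi_\Lambda(x)A(x).$$

The product of ratios in $\Phi$ equals $A(x+z\omega)/A(x)$. So (7) gives

$$\Phi_0=\operatorname{sgn}(\gamma^0)\,q^{(a^2+|\xi|^2)/2u}\,y^{(n+1)\mu_0/u}\,R_{\Lambda,\mu}(z). \tag{12}$$

In the second expression, expand the $\psi$'s by (1), with summation vector $\nu\in(\frac12+\mathbb Z)^\ell$. Each $\gamma\in\Gamma^{[\ell]}$ contributes exactly once, with $\nu=\gamma-\xi$. Hence

$$\Phi_0=(-1)^{a-\ell/2}\,\eta^{1-\ell}\sum_{\gamma\in\Gamma^{[\ell]}}\operatorname{sgn}(\gamma)\,q^{\frac{|\gamma|^2}{2\ell}+\frac{|\gamma-\xi|^2}2}\,e((\gamma-\xi)\cdot Z).$$

The vector $\bar\xi=\xi+a/\ell$ has sum zero, and $|\gamma-\xi|^2=|\gamma-\bar\xi|^2+a^2/\ell$. Apply Lemma 2 for $sl_\ell$ to $\bar\xi$. Since $\xi\cdot Z=-(\mu_0+ns)z$, the exponents in the resulting prefactor are

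$$\frac{a^2}{2\ell}+\frac{|\bar\xi|^2}{2u}=\frac{a^2+|\xi|^2}{2u},\qquad-\xi\cdot Z+\frac\ell u\,\bar\xi\cdot Z=\frac{(n+1)\mu_0z}u.$$

They agree with those in (12). This proves (ii), with the sign $(-1)^{a-\ell/2}\operatorname{sgn}(\gamma^0)$.

(iii) In orthonormal coordinates, $\omega=\epsilon_1$ and $Q^\vee$ is the lattice $D_n$. Also $h=D=2n-1$ and $u=2n$. We take $N=2u$, so that $N\mathbf c=2D=2u-2$.

Call a weight regular if it pairs into $u\mathbb Z$ with no root. The regular weights form three orbits of $W\ltimes uQ^\vee$. These are the orbits of the three weights $\Lambda+\rho$, namely $\rho$, $\rho+\epsilon_1$ and $(n,\dots,1)$. Since $h$ is prime to $u$, the number $\mu_1+th$ runs over all classes of $\mu_1+\mathbb Z$ modulo $u$.

Suppose $\Lambda$ is the spinor weight, so that $\mu\in\mathbb Z^n$. Each $\alpha\in\Delta_1$ is counted in Lemma 4 for two values of $t$ modulo $2u$. These lower bounds add up to $2D$, so they are exact and Lemma 1(a) applies. Up to sign and modulo $u$, the numbers $\mu_2,\dots,\mu_n$ occupy $n-1$ of the classes $1,\dots,n$. Choosing $\mu_1+t_0h$ in the remaining class makes $\mu+t_0h\omega$ regular, as required.

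Otherwise $\mu\in(\frac12+\mathbb Z)^n$. Then $\mu_2,\dots,\mu_n$ occupy $n-1$ of the pairs $\pm\frac12,\dots,\pm(n-\frac12)$ modulo $u$. So $\mu+th\omega$ is regular for exactly two values of $t$ modulo $u$. Replacing $t$ by $t+u$ adds $u\epsilon_1$ modulo $uQ^\vee$. This exchanges the orbits of $\rho$ and $\rho+\epsilon_1$, because $\rho-u\epsilon_1=s_{\epsilon_1}(\rho+\epsilon_1)$. By (9), $R_{\Lambda,\mu+th\omega}(0)$ is nonzero for exactly two values of $t$ modulo $2u$. The other $2u-2$ values give zeros, and Lemma 1(a) applies again. $\Box$

By (8), the formulas for ${\rm Ch}^{(\frac12+a,\frac12+b)}$ are obtained, up to a phase, by replacing each $z$-dependent factor $\psi_{t,N}(z)$ with $\psi_{t-a,N}(z+b)$.

**Remark.** From (1) one gets

$$\prod_{t=0}^{u-1}\psi_{t,u}(z)=\psi(z),\qquad\prod_{t=1}^{u-1}\psi_{t,u}(0)=\frac{\eta(\tau)^2}{\eta(u\tau)^2}.$$

These identities eliminate the $\sigma_j$ from (ii):

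$$R_{\Lambda,\mu}(z)=\pm\Big(\frac{\eta(u\tau)^2\,\psi(z)}{\eta(\tau)^2}\Big)^n\ \frac{\prod_{0\le i<j\le n}\psi_{\lambda_i-\lambda_j,u}(0)\prod_{1\le i<j\le n}\psi_{\mu_i-\mu_j,u}(0)}{\prod_{i=1}^n\prod_{j=0}^n\psi_{\mu_i-\lambda_j,u}(z)}.$$

For $n=1$ this is the formula of [15, Theorem 1]. For general $n$ it has the shape indicated in [9, Remark 6] for $sl_{n+1|n}$.

We also need the standard description of the Ramond ground states.

**Lemma 5.** Every monomial $q^Ly^J$ occurring in $R_{\Lambda,\mu}$ satisfies $L\ge0$ and $L+J+\mathbf c/2\ge0$. The part of $R_{\Lambda,\mu}$ with $L=0$ is

$$\operatorname{sgn}(w)\,y^{(w(k\rho-h\Lambda),\omega)/u}$$

if $\mu\in w(\Lambda+\rho)+uQ^\vee$ with $w\in W$, and is zero otherwise.

*Proof.* Hats denote affine weights. A term of (7) comes from a weight $\hat\nu$ of $L(\Lambda)$ and an element $\hat w$ of the affine Weyl group, such that $\hat\nu+\hat w\hat\rho$ has finite part $\mu$. If $\gamma$ is the finite part of $\hat w\hat\rho$, the exponents are

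$$L=\frac{|\hat\Lambda+\hat\rho|^2-|\hat w^{-1}\hat\nu+\hat\rho|^2}{2u},\qquad J=(\gamma-\tfrac hu\mu,\ \omega).$$

By [5, Prop. 11.4(b)], we have $L\ge0$, with equality exactly when $\hat\nu=\hat w\hat\Lambda$. This gives the first inequality and the part with $L=0$. By (10), the monomial $q^{L+J+\mathbf c/2}y^{J+\mathbf c}$ occurs in $R_{\Lambda,\mu+h\omega}$, which gives the second inequality. $\Box$

For the vacuum, $R_{\rm vac}(0)=1$ and the part with $L=0$ is $y^{\mathbf c/2}$. The weight $\rho-h\omega$ is the image of $-\rho$ under the longest element of $W_0$, so it lies in $W\rho$. Hence $d_0=d_{-1}=0$, by (9) and (10). Whenever equality holds in Lemma 1(a) for $R_{\rm vac}$, we therefore have

$$y^{-\mathbf c/2}R_{\rm vac}=\prod_{t\ge1}\Big(\frac{1-y^{-1}q^t}{1-q^t}\Big)^{d_t}\ \prod_{t\ge2}\Big(\frac{1-yq^t}{1-q^t}\Big)^{d_{-t}}. \tag{13}$$

**Corollary 1.** In cases (i) and (ii) of Theorem 1,

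$${\rm NS}_{\rm vac}=q^{-c/24}\prod_{t\ge1}\left(\frac{(1+yq^{t+\frac12})(1+y^{-1}q^{t+\frac12})}{(1-q^t)(1-q^{t+1})}\right)^{d_t}.$$

In (i), $d_t$ is the number of roots in $\Delta_1$ of height congruent to $t$ modulo $u$. In (ii), it is the number of pairs $1\le i\le n$, $1\le j\le k$ with $i+j-1\equiv t\pmod u$.

*Proof.* The values of $d_t$ are read off from Theorem 1, with $\sigma_j=-\frac n2-j$ in (ii). They satisfy $d_{-1-t}=d_t$. This is clear in (ii). In (i), the longest element of $W_0$ sends height $t$ to height $h-t$ on $\Delta_1$. Now use (13) and (8). $\Box$

For example, the $E_6$ model with $c=48/13$ has

$$(d_1,\dots,d_{13})=(1,1,1,2,2,2,2,2,1,1,1,0,0).$$

## 4. Modularity and Zeros of Coset Characters

We return to an arbitrary $G/K$ and an arbitrary level.

**Proposition 2** (cf. [10]). We have

$$R_{\Lambda,\mu}(z,\tau+1)=e\big(\tfrac{|\Lambda+\rho|^2-|\mu|^2}{2u}\big)R_{\Lambda,\mu}(z,\tau),$$

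$$R_{\Lambda,\mu}(\tfrac z\tau,-\tfrac1\tau)=(-i)^{|\Delta_+|}I^{-1/2}\,e\big(\tfrac{\mathbf cz^2}{2\tau}\big)\,\widehat R_{\Lambda,\mu}(z,\tau),$$

where

$$\widehat R_{\Lambda,\mu}=\sum_{\Lambda'\in P_+^k}\ \sum_{\mu'\in P/uQ^\vee}S_{\Lambda\Lambda'}\,e\big(\tfrac{(\mu,\mu')}u\big)R_{\Lambda',\mu'}.$$

*Proof.* Apply the two modular transformations to (11), using (4)–(6) and

$$k(x,x)+h(x+v,x+v)-u(x+\tfrac huv,\,x+\tfrac huv)=\tfrac{hk}u(v,v).$$

Then compare the coefficients of the $\Theta_\mu$, and invert the finite Fourier transform. $\Box$

The next proof isolates a dominant term after a modular transformation, as in the asymptotics of branching functions [7]. The Heisenberg symmetry, through the second inequality of Lemma 5, makes the same term dominant for all $0<b<1$.

**Theorem 2.** Let $(\Lambda,\mu)$ be a label, and let $(a,b)\in\mathbb R^2\setminus\mathbb Z^2$. Then $R_{\Lambda,\mu}(a\tau+b,\tau)$ is not identically zero.

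*Proof.* Suppose that it is. Replacing $\tau$ by $\tau+1$ gives the same vanishing for $(a,a+b)$. So we may assume $b\notin\mathbb Z$, and then $0<b<1$ by (10). Replacing $\tau$ by $-1/\tau$, Proposition 2 gives

$$\widehat R_{\Lambda,\mu}(b\tau-a,\tau)=0\qquad\text{for all }\tau.$$

By Lemma 5, each monomial $q^Ly^J$ of $\widehat R_{\Lambda,\mu}$ satisfies

$$L+bJ+\tfrac{b\mathbf c}2=(1-b)L+b\big(L+J+\tfrac{\mathbf c}2\big)\ge0,$$

with equality only for $L=0$ and $J=-\mathbf c/2$. Let $C_0$ be the coefficient of this monomial. The series converges absolutely, so

$$q^{b\mathbf c/2}\,\widehat R_{\Lambda,\mu}(b\tau-a,\tau)\longrightarrow e(a\mathbf c/2)\,C_0\qquad(\tau\to i\infty).$$

It remains to show that $C_0\ne0$.

By Lemma 5,

$$C_0=\sum\operatorname{sgn}(w)\,S_{\Lambda\Lambda'}\,e\big(\tfrac{(\mu,w(\Lambda'+\rho))}u\big), \tag{14}$$

where the sum is over the pairs $(\Lambda',w)$ with

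$$(w(k\rho-h\Lambda'),\omega)=-k(\rho,\omega). \tag{15}$$

Put $p=\Lambda'/k\in\mathcal A$ and $\xi=w^{-1}\omega$. Since $(\rho,\omega)=h|\xi|^2/2$, condition (15) says that $|o+\xi-p|=|o-p|$. By Lemma 3(a), this forces $p\in P^\vee$.

Now take any $p\in\mathcal A\cap P^\vee$, and let $\Lambda'=kp$. Lemma 3(b) gives

$$k\rho-h\Lambda'=k\,w_p\rho,\qquad\Lambda'+\rho=w_p\rho+up.$$

With $w'=ww_p$, condition (15) becomes $(w'\rho,\omega)=-(\rho,\omega)$. This means $w'\in W_0w_0$, where $w_0$ is the longest element of $W$. From (6), and from $wp-p\in Q^\vee$, we get

$$S_{\Lambda\Lambda'}=\operatorname{sgn}(w_p)\,e(-(\Lambda+\rho,p))\,S_{\Lambda0},\qquad e\big(\tfrac{(\mu,w(\Lambda'+\rho))}u\big)=e\big(\tfrac{(\mu,w'\rho)}u\big)\,e((\mu,p)).$$

Since $\mu-\Lambda-\rho\in Q$, the phases involving $p$ cancel. Thus every $p$ makes the same contribution to (14), and

$$C_0=|\mathcal A\cap P^\vee|\;S_{\Lambda0}\sum_{w'\in W_0w_0}\operatorname{sgn}(w')\,e\big(\tfrac{(\mu,w'\rho)}u\big).$$

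By the Weyl denominator formula for $K$, the last sum has absolute value

$$\prod_{\alpha\in\Delta_0\cap\Delta_+}\Big|2\sin\frac{\pi(\mu,\alpha)}u\Big|.$$

This is nonzero because $(\Lambda,\mu)$ is a label. $\Box$

Theorem 2 and Lemma 1 give a criterion for each individual character.

**Corollary 2.** For a label $(\Lambda,\mu)$, the character $R_{\Lambda,\mu}$ is a theta quotient if and only if

$$\frac1N\sum_{t=0}^{N-1}d_t=\frac c3.$$

In that case it equals $C(\tau)\prod_{t=0}^{N-1}\psi_{t,N}(z)^{d_t}$. Otherwise the left side is strictly smaller than $c/3$. $\Box$

**Theorem 3.** For the Kazama–Suzuki model of an irreducible compact Hermitian symmetric space $G/K$ at level $k\ge1$, the following are equivalent.

(a) All characters, in all twisted sectors, are theta quotients.

(b) The vacuum character is a theta quotient.

(c) Either $G/K=\mathbb{CP}^n$ for some $n$, or $k=1$ and $G/K$ is not $Sp(n)/U(n)$ with $n\ge3$.

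*Proof.* Theorem 1 and (8) show that (c) implies (a), since the types $C_2$ and $B_2$ coincide. Clearly (a) implies (b).

Assume (b). By Corollary 2, the product (13) holds. Write

$$y^{-\mathbf c/2}R_{\rm vac}=\sum_{j,m}\kappa_{j,m}\,y^{-j}q^m.$$

Let $\mathfrak p=\bigoplus_{\alpha\in\Delta_1}\mathfrak g_\alpha$, an irreducible $K$-module. Put $\langle U,U'\rangle=\dim{\rm Hom}_K(U,U')$, and let $V(\nu)$ be the irreducible $\mathfrak g$-module of highest weight $\nu$. Lemma 6 of the appendix shows, without assuming (b), that

$$\begin{aligned}
\kappa_{1,1}&=-1,\\
\kappa_{1,2}&=-2-\langle\wedge^2\mathfrak p,\mathfrak p\otimes\mathfrak p\rangle+\delta_{k,1}\langle\mathfrak p,V(2\theta)\rangle,\\
\kappa_{2,3}&=\langle\mathfrak p\otimes\mathfrak p,S^2\mathfrak p\rangle+\langle\wedge^3\mathfrak p,\mathfrak p\otimes S^2\mathfrak p\rangle+\langle\wedge^2\mathfrak p,\mathfrak p\otimes\mathfrak p\rangle\qquad(k\ge2).
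\end{aligned} \tag{16}$$

On the other hand, (13) gives $\kappa_{1,1}=-d_1$. So $d_1=1$, and (13) then gives

$$\kappa_{1,2}=-1-d_2,\qquad\kappa_{2,3}=d_2. \tag{17}$$

Suppose $k\ge2$. By (17), $\kappa_{1,2}+\kappa_{2,3}=-1$. By (16), this means

$$\langle\mathfrak p\otimes\mathfrak p,S^2\mathfrak p\rangle+\langle\wedge^3\mathfrak p,\mathfrak p\otimes S^2\mathfrak p\rangle=1.$$

Hence $S^2\mathfrak p$ is irreducible. By Schmid's theorem [16], the irreducible summands of $S^m\mathfrak p$ are indexed by the partitions of $m$ with at most ${\rm rank}(G/K)$ parts. So $G/K$ has rank one, and is a projective space.

It remains to exclude $G/K=Sp(n)/U(n)$ with $k=1$ and $n\ge3$. Let $U$ be the standard module of $U(n)$. Then $\mathfrak p=S^2U$, and

$$\mathfrak p\otimes\mathfrak p=S_{(4)}U\oplus S_{(3,1)}U\oplus S_{(2,2)}U,\qquad\wedge^2\mathfrak p=S_{(3,1)}U.$$

Also $V(2\theta)=S^4(U\oplus U^*)$ contains $\mathfrak p$ exactly once, inside $S^3U\otimes U^*$. So $\kappa_{1,2}=-2$, and (17) gives $d_2=1$.

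However, here $(\epsilon_i,\epsilon_j)=\frac12\delta_{ij}$ and $\rho=\sum_i(n+1-i)\epsilon_i$. The two roots $2\epsilon_{n-1}$ and $\epsilon_{n-2}+\epsilon_n$ of $\Delta_1$ both satisfy $(\rho,\alpha)=2$. Lemma 4 gives $d_2\ge2$, a contradiction. $\Box$

For example, the Grassmannian model $SU(m+n)/S(U(m)\times U(n))$ of level $k$ has a theta quotient as its vacuum character exactly when $\min(m,n,k)=1$.

## 5. Appendix: Expansion of the Vacuum Character

**Lemma 6.** The formulas (16) hold for every $G/K$.

*Proof.* Write $e^\alpha=e((\alpha,x))$ and $Y=y^{-1}$. By (5),

$$\chi_0A=q^{|\rho|^2/2u}\,E\;e^\rho\prod_{\alpha\in\Delta_+}(1-e^{-\alpha}),$$

where

$$E=\sum_{\beta\in Q^\vee}q^{(\rho,\beta)+u|\beta|^2/2}\ \frac{\sum_w\operatorname{sgn}(w)\,e^{w(\rho+u\beta)}}{\sum_w\operatorname{sgn}(w)\,e^{w\rho}}.$$

The exponent of $q$ equals

$$\frac{|\rho+h\beta|^2-|\rho|^2}{2h}+\frac{k|\beta|^2}2.$$

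For $\beta\ne0$ the first summand is a positive integer. So the exponent is at least $k+1$. Equality requires $|\beta|^2=2$ and $(\rho,\beta)=1-h$, that is, $\beta=-\theta$. Since $s_\theta(\rho-u\theta)=\rho+(k+1)\theta$, we get

$$E=1-q^{k+1}\operatorname{ch}V((k+1)\theta)+O(q^{k+2}).$$

Expand $A(x+z\omega)/A(x)$ by the product in (1). Then (7) shows that $y^{-\mathbf c/2}R_{\rm vac}$ is the constant term in $x$ of

$$E\,\Omega\prod_{\alpha\in\Delta_0\cap\Delta_+}(1-e^{-\alpha}),\qquad\Omega=\prod_{\alpha\in\Delta_1}\prod_{m\ge1}\frac{(1-Yq^{m-1}e^{-\alpha})(1-Y^{-1}q^me^{\alpha})}{(1-q^me^\alpha)(1-q^me^{-\alpha})}.$$

By the Weyl character formula, this is the multiplicity of the trivial $K$-module in $E\Omega$.

The series $\Omega$ is the supercharacter of the free supercommutative algebra on the following generators.

| generators | $K$-module | parity | degree |
|---|---|---|---|
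| $X_m$, $m\ge1$ | $\mathfrak p$ | even | $q^m$ |
| $\bar X_m$, $m\ge1$ | $\mathfrak p^*$ | even | $q^m$ |
| $\varphi_m$, $m\ge0$ | $\mathfrak p^*$ | odd | $Yq^m$ |
| $\bar\varphi_m$, $m\ge1$ | $\mathfrak p$ | odd | $Y^{-1}q^m$ |

Consider first the term $1$ of $E$. The centre of $K$ forces an invariant to contain equally many factors from $\mathfrak p$ and from $\mathfrak p^*$. This leaves the following monomial types.

| degree | type | contribution |
|---|---|---|
| $Yq$ | $\varphi_0X_1$ | $-1$ |
| $Yq^2$ | $\varphi_1X_1$ and $\varphi_0X_2$ | $-2$ |
| $Yq^2$ | $\varphi_0^2\bar\varphi_1X_1$ | $-\langle\wedge^2\mathfrak p,\mathfrak p\otimes\mathfrak p\rangle$ |
| $Y^2q^3$ | $\varphi_0\varphi_1X_1^2$ | $\langle\mathfrak p\otimes\mathfrak p,S^2\mathfrak p\rangle$ |
| $Y^2q^3$ | $\varphi_0^3\bar\varphi_1X_1^2$ | $\langle\wedge^3\mathfrak p,\mathfrak p\otimes S^2\mathfrak p\rangle$ |
| $Y^2q^3$ | $\varphi_0^2X_1X_2$ | $\langle\wedge^2\mathfrak p,\mathfrak p\otimes\mathfrak p\rangle$ |

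The higher terms of $E$ affect (16) in only two ways. For $k=1$ they add $\langle\mathfrak p,V(2\theta)\rangle$ to $\kappa_{1,2}$. For $k=2$ they add $-\langle\wedge^2\mathfrak p,V(3\theta)\rangle$ to $\kappa_{2,3}$. We show that this last number is zero.

The subspace $V'\subset V(3\theta)$ on which $\omega$ acts by $3$ is the irreducible $K$-module of highest weight $3\theta$. The subspace on which $\omega$ acts by $2$ is a quotient of $\mathfrak p^*\otimes V'$. If it shared a summand with $\wedge^2\mathfrak p$, then $V'$ would occur in $\mathfrak p\otimes\wedge^2\mathfrak p$. The weights of that module are the sums $\alpha+\beta+\beta'$ of roots in $\Delta_1$ with $\beta\ne\beta'$. None of them equals $3\theta$, since $\theta$ is the highest root. $\Box$
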